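\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem*{corollaryc}{Corollary C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\FF{{\mathscr F}}
\def\V{{\mathsf V}}
\def\K{{\mathsf K}}
\def\M{{\mathsf M}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Kum}{Kum}
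\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[An exact formula for the change of $\mu$-invariants]{An exact formula for the change of $\mu$-invariants of abelian varieties under $p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Trihan and Tsoi bounded from below the change of the $\mu$-invariant of an abelian variety under a cyclic extension of degree $p$, using a sum $\delta$ of local terms which they estimated at supersingular places. We compute these terms for supersingular elliptic curves in every characteristic. In characteristic $p$ we prove that the change is equal to $\delta$ under an explicit ramification condition at the non-ordinary places, in any dimension and for any reduction type. For a semi-stable abelian variety this is a Riemann--Hurwitz formula involving only the degree of the Hodge bundle. For semi-stable elliptic curves with separable $j$-invariant we determine exactly which ramification breaks force the equality.
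\end{abstract}
\maketitle

\section{Introduction}\label{s:int}
Let $K$ be a global field and $p$ a prime number, equal to the characteristic when $K$ is a function field. Let $A/K$ be an abelian variety of dimension $g$, taken to be ordinary in characteristic $p$. Let $L/K$ be a $\Z_p^d$-extension with finitely many ramified places, at each of which $A$ has good ordinary or multiplicative reduction. Put $\Gamma=\Gal(L/K)$ and $\Lambda=\Z_p[[\Gamma]]$. For a finitely generated $\Lambda$-module $Z$, let $\mu(Z)$ be the length of the localization $Z_{(p)}$, which is infinite if $Z$ is not torsion. Write $X_L$ for the Pontryagin dual of $\Sel_{p^\infty}(A/L)$, and put $\mu_{L/K}=\mu(X_L)$ and $m_L=\mu(X_L/p)$.

Let $K'/K$ be a cyclic extension of degree $p$ not contained in $L$, with group $G=\langle\sigma\rangle$, and put $L'=LK'$. Our aim is to compute $\mu_{L'/K'}-\mu_{L/K}$.

\subsection{The known bounds}\label{su:known}
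Let $K^{(n)}$ and $K'^{(n)}$ be the $n$-th layers of $L/K$ and $L'/K'$. Tan, Trihan and Tsoi \cite{ttt} consider the finite group
$$\mathfrak H_n=\bigoplus_w\coh^1(G_w,A(K'^{(n)}_{w'})),$$
where $w$ runs over the places of $K^{(n)}$. They show that
\begin{equation}\label{e:delta}
\log_p|\mathfrak H_n|=\delta\cdot p^{nd}+\mathrm O(p^{n(d-1)}),\qquad \delta=\sum_v\delta_v,
\end{equation}
where $\delta_v$ is the contribution of the places above a place $v$ of $K$. With $\dag=\mu(X_{L'}/(p,\sigma-1))$, their Theorem C gives
\begin{equation}\label{e:ttt}
\mu_{L'/K'}\geq\mu_{L/K}+\dag,\qquad \dag\geq m_L,\qquad \dag\geq\delta\ \text{ if }\mu_{L'/K'}<\infty .
\end{equation}
It determines $\mu_{L'/K'}$ when $\mu_{L/K}=\delta=0$, extending results in \cite{hm,lst}, but otherwise gives no upper bound. Exact formulae are known for the change under an isogeny \cite{grs} and, for semi-stable elliptic curves, under the inseparable extension $K^{1/p}/K$ \cite{tan21}.

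\subsection{The $\delta$-invariant}\label{su:delta}
Let $\lambda_v$ be the ramification break of $K'/K$ at a place $v$ of residue characteristic $p$, with $\lambda_v=0$ if $v$ is unramified. If $A$ is an elliptic curve with good reduction at $v$, let $n_v$ be the valuation of its Hasse invariant in $\O_v/p\O_v$, with $n_v=\infty$ if that element is zero. In characteristic $p$ this is the $n_v$ of \cite{ttt}.

\begin{theorema}
Let $A$ be an elliptic curve with good supersingular reduction at a place $v$ of residue characteristic $p$ that ramifies in $K'/K$. Then
$$\log_p|\coh^1(G_v,A(K'_{v'}))|=[\F_v:\F_p]\cdot b_v+\epsilon_v,$$
where
$$b_v=\min\Big\{n_v,\ \lambda_v-\Big\lfloor\frac{\lambda_v}{p+1}\Big\rfloor-\Big\lceil\frac{\lambda_v}{p+1}\Big\rceil\Big\}$$
and $\epsilon_v\in\{0,1,2\}$. We have $\epsilon_v=0$ unless $\max\{\frac{\lambda_v}{p+1},\lambda_v-\frac{pn_v}{p-1}\}$ is an integer. If $v$ does not split completely in $L$, then $\delta_v=[\F_v:\F_p]\cdot b_v$.
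\end{theorema}

The bounds of \cite[Theorem A]{ttt}, proved in characteristic $p$, differ by a factor of $p$ when $\lambda_v$ is large. Bounds in characteristic $0$ are due to Brau \cite{brau}.\footnote{For a curve over $\Q_p$, with $K_v=\Q_p(\zeta_p)$ and $\lambda_v=p$, Theorem A gives $p-1$, whereas the table in \cite[Theorem 1.1]{brau} has $p-2$. Lemma \ref{l:norm} shows directly that all formal norms have valuation at least $p$ in this case.} Our method for Theorem A is the classical one of \cite[V.3]{ser} and \cite{haz}. The same norm maps were studied by Vvedenskii \cite{vve} and, for $p=2$, by Kramer and Tunnell \cite{kt}.

\subsection{The change of $\mu$-invariants}\label{su:change}
We first identify the term that separates \eqref{e:ttt} from an equality.

\begin{theoremb}
If $\mu_{L/K}$ is finite, then
$$\mu_{L'/K'}=\mu_{L/K}+\delta+\mu\big((\sigma-1)X_{L'}\big).$$
\end{theoremb}

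Our main result says when the last term vanishes. For the rest of this subsection and in \S\ref{su:range}, let $K$ be a function field with constant field $\F_q$, and let $K_\infty/K$ be the constant $\Z_p$-extension. Let $\V:A^{(p)}\to A$ be the Verschiebung and $\cE=\ker\V$, and let $\cE^t$ be the same group for the dual variety $A^t$. Let $\omega_A$ be the line bundle of invariant $g$-forms on the N\'eron model.

For a finite Galois extension $\M/K_v$ over which $A$ is semi-stable, let $\lambda(\M)$ be the break of $\M K'/\M$, or $0$ if that extension is unramified. Let $h(\M)$ be the least $h\geq0$ such that $\m_\M^h$ kills the cokernel of $\V$ on the Lie algebras of the N\'eron models over $\M$, both for $A$ and for $A^t$. We call $K'/K$ \emph{sufficiently ramified at $v$} if
\begin{equation}\label{e:star}
(p-1)^2\lambda(\M)\geq p(p+1)\,h(\M)
\end{equation}
for some such $\M$, or if $A$ is an elliptic curve with good supersingular reduction at $v$ and
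\begin{equation}\label{e:sharp}
(p-1)\lambda_v>(p+1)\Big(\Big\lceil\frac{pn_v}{p-1}\Big\rceil-1\Big).
\end{equation}
At a place of potentially ordinary reduction we have $h(\M)=0$, so there is no condition. At a simple zero of the Hasse invariant with $p\geq5$, condition \eqref{e:sharp} only asks that $\lambda_v\geq2$.

\begin{theoremc}
Suppose that $K'/K$ is sufficiently ramified at every place.

\emph{(i)} If $L\supset K_\infty$, then
\begin{equation}\label{e:main}
\mu_{L'/K'}-\mu_{L/K}=\delta=(\deg\omega_{A^{(p)}}-\deg\omega_A)\cdot\log_pq .
\end{equation}
For semi-stable $A$ this equals $(p-1)\deg\omega_A\cdot\log_pq$. Moreover, $G$ acts trivially on $(X_{L'})_{(p)}$, and
$$m_{L'}=\dag=\delta,\qquad p\cdot(X_{L'})_{(p)}\simeq(X_L)_{(p)}.$$

\emph{(ii)} Let $L$ be arbitrary. Assume that $\mu_{L/K}<\infty$, and that every place splitting completely in $L$ is good ordinary and unramified in $K'$. Then the second equality in \eqref{e:main} holds. All the conclusions of \emph{(i)} hold if and only if the everywhere unramified classes in $\coh^1(K^{(n)},\cE\times\cE^t)$ form a space of dimension $\mathrm o(p^{nd})$.
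\end{theoremc}

Thus the elementary $\mu$-invariants of $X_{L'}$ are those of $X_L$ multiplied by $p$, together with $\delta-m_L$ copies of $p$. For semi-stable elliptic curves, this is the same answer that Tan \cite{tan21} found for $K^{1/p}/K$.

\begin{corollaryc}
Let $A$ be semi-stable, let $L\supset K_\infty$, and put $h_v=h(K_v)$. Let $M/K$ be a Galois extension with $M\cap L=K$.

\emph{(i)} Let $[M:K]=p^s$. Suppose that each $v$ with $h_v>0$ is totally ramified, with smallest break at least $p^s(p+1)h_v/(p-1)^2$, or at least $p(p+1)h_v/(p-1)^2$ if $M/K$ is cyclic. Then
$$\mu_{LM/M}=\mu_{L/K}+(p^s-1)\deg\omega_A\cdot\log_pq .$$

\emph{(ii)} Let $M/K$ be a $\Z_p$-extension with layers $M_s$, ramified at each $v$ with $h_v>0$. Then $\mu_{LM_s/M_s}-p^s\deg\omega_A\cdot\log_pq$ is constant for large $s$.
\end{corollaryc}

\subsection{The range of the formula}\label{su:range}
One would like the equality $\mu_{L'/K'}=\mu_{L/K}+\delta$ to hold always, or at least whenever each $b_v$ has reached its maximum $n_v$. Both statements are false, and \eqref{e:sharp} is the exact boundary.

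\begin{theoremd}
Let $A/K$ be a semi-stable elliptic curve with $j(A)\notin K^p$, and let $K'\not\subset K_\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every supersingular place satisfies \eqref{e:sharp}.
\item[(b)] For every finite separable $K_1/K$ that is unramified at the supersingular places and has $K'\not\subset L_1:=K_1K_\infty$, we have
$$\mu_{L_1K'/K_1K'}=\mu_{L_1/K_1}+\delta(K_1K'/K_1).$$
\end{enumerate}
\end{theoremd}

The base changes in (b) preserve $n_v$ and $\lambda_v$. Every value of $n_v$ occurs, as one sees by pulling back a universal elliptic curve along a separable cover of a modular curve. Hence the constant in \eqref{e:star} cannot be lowered either. We do not determine the exact boundary for each abelian variety of dimension $g>1$.

The idea behind Theorem C is to compare two local conditions on $A_p$. One comes from the twist of $A$ by $K'/K$, as in the work of Mazur and Rubin \cite{mr}. The other comes from the kernel of Frobenius, and its Selmer group is governed by class groups. We show that they almost agree when $K'/K$ is sufficiently ramified. This is an analogue, in degree $p$, of the theorem of Coates and Greenberg on deeply ramified extensions \cite{cg}.

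\subsection{Notations}\label{su:not}
Cohomology of finite group schemes is flat cohomology, and $\dim$ of a group killed by $p$ is its $\F_p$-dimension. For a local field $\K$ we write $\O,\m,\pi,\F,\ord$ for its integers, maximal ideal, a prime element, residue field and normalized valuation. Primes refer to an extension $\K'$. The valuation of a vector is the least valuation of its entries. In characteristic $p$, the break of a ramified cyclic extension of degree $p$ is prime to $p$.

Put $\N=1+\sigma+\dots+\sigma^{p-1}$, $R=\mathrm{Res}_{K'/K}A$ and $B=\ker(\N:R\to A)$. Let $\phi$ be the endomorphism $\sigma-1$ of $B$. Then $\phi^{p-1}$ is $p$ times an automorphism. The inclusions give a map from the first of the exact sequences
\begin{equation}\label{e:twist}
0\to A_p\to B\xrightarrow{\ \phi\ }B\to0,\qquad 0\to A\to R\xrightarrow{\sigma-1}B\to0
\end{equation}
to the second. So $\phi$ is the natural map $B\to R/A$, and its dual is the corresponding isogeny for $A^t$. For a global field $F\supset K$, let $\Sel^\phi(A/F)\subset\coh^1(F,A_p)$ be the Selmer group of $\phi$.

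\section{Theorem A}\label{s:a}
In this section $\K'/\K$ is a ramified cyclic extension of degree $p$ of local fields of residue characteristic $p$, with break $\lambda$. By \cite[V.3, Lemma 4]{ser},
\begin{equation}\label{e:trace}
\Tr(\m'^j)=\m^{\tau(j)},\qquad \tau(j)=\lceil s(j)\rceil,\qquad s(j)=\frac{j+(p-1)\lambda}{p}.
\end{equation}

\subsection{The norm map}\label{su:norm}
Let $\FF$ be a commutative formal group over $\O$, with addition $\oplus$. The positive integers less than $p$ are units, so we may and do choose coordinates in which $X\oplus Y\equiv X+Y$ modulo terms of degree at least $p$. Field norms and traces of vectors are taken entry by entry. The next lemma is a form of Hazewinkel's expansion \cite{haz}.

\begin{lemma}\label{l:norm}
There is a series $\mathcal V(Y)=HY+(\text{terms of degree}\geq p)$ over $\O$ that reduces modulo $p$ to the Verschiebung, and has no non-zero coefficient divisible by $p$, such that for all $x\in\FF(\m')$
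$$\N(x)=\Tr(x+x^*)+\mathcal V(\Nm x)\quad\text{with }\ord'x^*\geq p\ord'x .$$
\end{lemma}
\begin{proof}
The series $X_1\oplus\dots\oplus X_p$ is invariant under cyclic permutation. The monomials fixed by that permutation add up to a series $\mathcal V$ in the entrywise product $X_1\cdots X_p$. The other monomials fall into orbits of length $p$, and give traces when we substitute the conjugates of $x$.

Setting all $X_i$ equal shows that $[p](X)\equiv\mathcal V(X^p)\pmod p$. So $\mathcal V$ reduces to the Verschiebung, which is linear in degrees less than $p$ by the choice of coordinates. Finally, a term of $\mathcal V(\Nm x)$ whose coefficient is divisible by $p$ is a trace, and can be moved into $x^*$.
\end{proof}

\subsection{The proof of Theorem A}\label{su:pfa}
Let $\K=K_v$, let $\FF$ be the formal group of $A$, and write $n=n_v$. Then $\mathcal V(Y)=HY+uY^p+\cdots$ with $\ord H=n$ and $u\in\O^*$. Put $\rho(j)=\min\{pj,j+n\}$. The function $\rho-s$ is strictly increasing, and vanishes at
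$$\theta=\max\Big\{\frac{\lambda}{p+1},\ \lambda-\frac{pn}{p-1}\Big\}.$$
Put $J=\lfloor\theta\rfloor+1$.

\begin{lemma}\label{l:filt}
For $j\geq J$ we have $\N\FF(\m'^j)=\FF(\m^{\tau(j)})$. The kernel of
$$\bar\N:\FF(\m')/\FF(\m'^J)\longrightarrow\FF(\m)/\FF(\m^{\tau(J)})$$
has order $p^\epsilon$ with $\epsilon\leq2$, and $\epsilon=0$ unless $\theta\in\Z$.
\end{lemma}
\begin{proof}
For $j\geq J$ we have $\rho(j)>s(j)$, so Lemma \ref{l:norm} gives one inclusion. Let $i\geq\tau(j)$ and $j'=pi-(p-1)\lambda$. Then $j'\geq j$, $s(j')=i$ and $\rho(j')>i$. So $\N$ induces the trace from $\m'^{j'}/\m'^{j'+1}$ to $\m^i/\m^{i+1}$, which is bijective by \eqref{e:trace}. Successive approximation gives the other inclusion.

Now let $x$ have valuation $j\leq\theta$ and leading coefficient $c$. Then $\ord\N(x)\geq\rho(j)$ and $\rho(j)<\tau(J)$. The coefficient of $\pi^{\rho(j)}$ in $\N(x)$ is $\gamma_0c+\gamma_1c^p+\gamma_2c^{p^2}$, where
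$$\gamma_0\neq0\iff j=\theta,\qquad\gamma_1\neq0\iff j\geq\tfrac n{p-1},\qquad\gamma_2\neq0\iff j\leq\tfrac n{p-1}.$$
If $x\in\ker\bar\N$, this polynomial vanishes at $c\neq0$, so $j=\theta$ or $j=\frac n{p-1}$.

If $\theta\leq\frac n{p-1}$, only $j=\theta$ can occur, and there are at most $p^2$ roots. Otherwise $\theta=\lambda-\frac{pn}{p-1}$, which is an integer exactly when $\frac n{p-1}$ is. In that case there are at most $p$ roots at each of the two levels.
\end{proof}

By local duality \cite[I.3.4, III.7.8]{mil}, the group $\coh^1(G_v,A(\K'))$ is dual to $A(\K)/\N A(\K')$. The reduction of $A$ has no point of order $p$, so this quotient is the cokernel of $\N$ on $\FF$. By the lemma, it has order $p^\epsilon|\F|^{\tau(J)-J}$.

The exponent $\tau(J)-J=\lceil\frac{p-1}p(\lambda-J)\rceil$ is non-increasing in $J$, and $J$ is the larger of $\lambda-\lceil\frac{pn}{p-1}\rceil+1$ and $\lfloor\frac\lambda{p+1}\rfloor+1$. The first value gives $n$. For the second, write $\lambda=(p+1)i+e$ with $0\leq e\leq p$. It gives
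$$(p-1)i+\max\{e-1,0\}=\lambda-\Big\lfloor\frac\lambda{p+1}\Big\rfloor-\Big\lceil\frac\lambda{p+1}\Big\rceil .$$
Hence $\tau(J)-J=b_v$.

Finally, $v$ is unramified in $L$, so $b_v$ is constant along the tower. If $v$ does not split completely, the number of places above it has smaller order of growth than the degree of the layer. The terms $\epsilon$ then do not contribute to $\delta_v$. \qed

\section{Local cohomology}\label{s:loc}
In this section $K$ has characteristic $p$, and $\K$ is a finite separable extension of some $K_v$. Put $\K'=\K K'$ and $\mathsf G=\Gal(\K'/\K)$. The kernel $\cC$ of Frobenius is of multiplicative type, $\cE$ is \'etale, and we have an exact sequence
\begin{equation}\label{e:ce}
0\longrightarrow\cC\longrightarrow A_p\longrightarrow\cE\longrightarrow0 .
\end{equation}
We abbreviate $A(\K)/\V A^{(p)}(\K)$ to $A(\K)/\V$.

\subsection{Two local conditions}\label{su:two}
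Let $\cL\subset\coh^1(\K,A_p)$ be the image of $B(\K)$ under the connecting map $\partial$ of $\phi$, and let $\cG$ be the image of $\coh^1(\K,\cC)$. Put
$$\cD(A/\K)=\cL/(\cL\cap\cG)\subset\coh^1(\K,\cE).$$
Let $n_v$ be the length of the cokernel of $\V$ on the Lie algebras of the N\'eron models over $\O_v$. This agrees with \S\ref{su:delta}.

\begin{lemma}\label{l:comp}
\emph{(a)} We have $[\cG:\cL\cap\cG]\leq|\cD(A^t/\K)|$.

\emph{(b)} The dimensions of $\coh^1(\mathsf G,A(\K'))$ and $A(\K)/\V$ differ by at most $\dim\cD(A/\K)+\dim\cD(A^t/\K)$.

\emph{(c)} As $\K$ runs over the unramified extensions of $K_v$, we have $\dim A(\K)/\V=n_v[\F:\F_p]+\mathrm O(1)$.
\end{lemma}
\begin{proof}
(a) Let $\cL^t$ and $\cG^t$ be the groups attached to $A^t$. Under local duality for $\phi$ \cite[III.6.10, III.7.8]{mil}, $\cL$ is the exact annihilator of $\cL^t$. Two groups of multiplicative type pair trivially, so $\cG$ annihilates $\cG^t$. Hence $\cG/(\cL\cap\cG)$ embeds in the dual of $\cD(A^t/\K)$.

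(b) By \eqref{e:twist}, the image of $\cL^t$ in $\coh^1(\K,A^t)$ is $\coh^1(\mathsf G,A^t(\K'))$, which is dual to $\hat\coh{}^0(\mathsf G,A(\K'))$. The image of $\cG^t$ is the kernel of Frobenius, which is dual to $A(\K)/\V$. By (a) for $A^t$, the two dimensions differ by at most the stated amount.

It remains to see that $A(\K')$ has Herbrand quotient $1$. Let $\alpha$ generate a normal basis of $\K'/\K$. For large $i$, the points of the formal group over $\O$ with coordinates in $\pi^i\O[\mathsf G]\alpha$ form an open subgroup. It is filtered with induced quotients, and so is cohomologically trivial.

(c) Compare volumes under the \'etale isogeny $\V$, using N\'eron differentials. The Euler factors of $A$ and $A^{(p)}$ agree. So $|A(\K)/\V|$ is the product of $|\F|^{n_v}$, of $|\cE(\K)|$ and of a ratio of Tamagawa numbers.
\end{proof}

Write $\N=p+(\sigma-1)D$ in $\Z[G]$, with $D\equiv(\sigma-1)^{p-2}\pmod p$. Let $e:R\to A$ be the canonical projection, defined over $\K'$. When $\mathsf G=G$, it identifies $B(\K)$ with the kernel of $\N$ on $A(\K')$. Let $\Kum$ denote the Kummer map for multiplication by $p$ on $A$. The first assertion below also appears in \cite[\S4]{brau}.

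\begin{lemma}\label{l:der}
For $P\in B(\K)$, the restriction of $\partial P$ to $\K'$ is $-\Kum(eDP)$. Consequently $\cD(A/\K)$ maps onto the image $\cD'$ of $e(\sigma-1)^{p-2}B(\K)$ in $A(\K')/\V$, with kernel of dimension at most $g$.
\end{lemma}
\begin{proof}
On $B$ we have $D\phi=-p$. So over $\K'$ the triple $(\mathrm{id},e,-eD)$ maps the first sequence of \eqref{e:twist} to the Kummer sequence of $A$. This proves the first assertion. The image of $\Kum(z)$ in $\coh^1(\K',\cE)$ is the class of $z$ in the subgroup $A(\K')/\V$, which is killed by $p$. Finally, $\dim\coh^1(\mathsf G,\cE(\K'))\leq g$.
\end{proof}

\subsection{Abelian varieties}\label{su:av}
In characteristic $p$, the series $\mathcal V$ of Lemma \ref{l:norm} is $\V$ itself.

\begin{lemma}\label{l:inv}
Suppose that $\pi^hH^{-1}$ is integral. If $\ord y>\frac h{p-1}$, then $\ord\V(y)\leq\ord y+h$. Every $z$ with $\ord z>\frac{ph}{p-1}$ equals $\V(y)$ for a unique $y$ with $\ord y>\frac h{p-1}$.
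\end{lemma}
\begin{proof}
The series $H^{-1}\V(Y)-Y$ has terms of degree at least $p$, with coefficients of valuation at least $-h$. It is therefore a strict contraction on the set $\ord y>\frac h{p-1}$. So $H^{-1}\V$ is an isometric bijection of that set, and both assertions follow.
\end{proof}

\begin{proposition}\label{p:av}
If \eqref{e:star} holds for a finite Galois extension $\M/\K$ over which $A$ is semi-stable, then $\dim\cD(A/\K)\leq3g$. The same bound holds for $A^t$.
\end{proposition}
\begin{proof}
Put $\M'=\M K'$, $h=h(\M)$ and $\lambda=\lambda(\M)$. In this proof $\O,\m,\ord$ refer to $\M$, and their primed versions to $\M'$. Let $\FF$ be the formal group of $A$ over $\O$. By semi-stability it commutes with base change, and $\FF^{(p)}$ is the formal group of $A^{(p)}$.

We make two observations. First, the $p$-part of $A(\M')/\FF(\m')$ is generated by $g$ elements. Indeed, if the reduction has toric rank $t$, then the component group needs at most $t$ generators and the abelian part at most $g-t$. Second,
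\begin{equation}\label{e:desc}
z\in A(\K')\cap\FF(\m')\ \text{ and }\ \ord'z>\frac{p^2h}{p-1}\quad\Longrightarrow\quad z\in\V A^{(p)}(\K').
\end{equation}
This follows from Lemma \ref{l:inv} over $\M'$, with $ph$ in place of $h$, because the unique small preimage of $z$ is fixed by $\Gal(\M'/\K')$. If $h=0$, these observations give $\dim A(\K')/\V\leq g$, and Lemma \ref{l:der} finishes the proof.

Let $h>0$. Then $\M'/\M$ is ramified of degree $p$, and \eqref{e:star} is strict because $p\nmid\lambda$. Put $j_0=\lfloor\frac h{p-1}\rfloor+1$. By \eqref{e:star} we have $\tau(0)>\frac{ph}{p-1}$, so $\tau(0)\geq j_0$. The field norm is additive modulo $\Tr\O'=\m^{\tau(0)}$, and it is the $p$-th power map on $\O$. Hence $x\mapsto\Nm x$ is an injective homomorphism
\begin{equation}\label{e:frob}
\FF(\m')/\FF(\m'^{j_0})\longrightarrow\FF^{(p)}(\m)/\FF^{(p)}(\m^{j_0}).
\end{equation}

Let $x\in\FF(\m')$ have valuation $j$ and satisfy $\N(x)=0$. Lemma \ref{l:norm} gives
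\begin{equation}\label{e:vn}
\ord\V(\Nm x)\geq s(j)>\frac{ph}{p-1}.
\end{equation}
By Lemma \ref{l:inv}, $\Nm x$ lies in $\ker\V$ modulo $\FF^{(p)}(\m^{j_0})$. So the image of $\ker\N$ under \eqref{e:frob} is generated by $g$ elements. Thus the $p$-part of the quotient of $B(\K)$ by $B(\K)\cap\FF(\m'^{j_0})$ is generated by $2g$ elements.

Finally, let $x\in B(\K)\cap\FF(\m'^{j_0})$ have valuation $j$. Lemma \ref{l:inv} and \eqref{e:vn} give $j+h\geq s(j)$, that is, $j\geq\lambda-\frac{ph}{p-1}$. Each application of $\sigma-1$ raises the valuation by at least $\lambda$. Therefore
$$\ord'(\sigma-1)^{p-2}x\geq(p-1)\lambda-\frac{ph}{p-1}>\frac{p^2h}{p-1}.$$
By \eqref{e:desc}, $x$ contributes nothing to $\cD'$. Hence $\dim\cD'\leq2g$.
\end{proof}

\subsection{Elliptic curves}\label{su:ell}

\begin{proposition}\label{p:ell}
Let $A$ be an elliptic curve with good supersingular reduction at $v$, and let $\K$ run over the unramified extensions of $K_v$. If \eqref{e:sharp} holds, then $\dim\cD(A/\K)\leq4$. Otherwise $\dim\cD(A/\K)$ is unbounded.
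\end{proposition}
\begin{proof}
Write $\lambda=\lambda_v$ and $n=n_v=(p-1)m+r$ with $1\leq r\leq p-1$. Put
$$a=pm+r=\Big\lceil\frac{pn}{p-1}\Big\rceil-1,\qquad j_1=\lambda-a,\qquad j_2=j_1+r=\lambda-pm .$$
Then \eqref{e:sharp} reads $(p-1)\lambda>(p+1)a$.

Suppose first that $j_1\leq m$, that is, $\lambda\leq(p+1)m+r$. Then \eqref{e:sharp} fails. If $v$ is ramified, Theorem A applies with $b_v\leq n-1$. If it is unramified, $\coh^1(\mathsf G,A(\K'))=0$. In both cases $\cD(A/\K)$ is unbounded, by Lemma \ref{l:comp}(b),(c).

From now on let $j_1>m$. Then $(p+1)j_1>\lambda$, so $j_1$ is the integer $J$ of Lemma \ref{l:filt}. We also have
\begin{equation}\label{e:jj}
pj_1\geq j_1+n,\qquad pj_1>j_2,\qquad s(j_2)=j_1+n .
\end{equation}
The middle inequality is strict because equality would force $\lambda=p$. Put
$$\kappa=\frac{p^2n}{p-1},\qquad\iota=j_2+(p-2)\lambda=(p-1)\lambda-pa+pn .$$
Then $pa<\kappa\leq p(a+1)$, and \eqref{e:sharp} is equivalent to $\iota\geq\kappa$. Since $\ord'H=pn$, for $w\in\m'$ we have
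\begin{equation}\label{e:vw}
\ord'\V(w)=p\ord'w\ \text{ if }p\ord'w<\kappa,\qquad\ord'\V(w)\geq\kappa\ \text{ otherwise.}
\end{equation}

\emph{An explicit formula.} Choose $y\in\K'$ with $\sigma y=y+1$ and $\ord'y=-\lambda$. For $j\in\Z$, let $e_j$ be the unique element of valuation $j$ of the form $\pi^l\binom yi$ with $0\leq i<p$. Then $\sigma e_j-e_j$ equals $e_{j+\lambda}$ if $p\nmid j$, and $0$ otherwise. So $\Tr e_j$ equals $\pi^{s(j)}$ if $j\equiv\lambda\pmod p$, and $0$ otherwise.

The difference of $X$ and $Y$ in $\FF$ is $(X-Y)(1+\text{terms of degree}\geq p-1)$. By induction, on $\m'^{j_1}$ the operator $(\sigma-1)^i$ of $\FF$ agrees with the additive one modulo $\m'^{pj_1+i\lambda}$. Let $x=\sum_{j\geq j_1}c_je_j$ with $c_j\in\F$, and let $z=(\sigma-1)^{p-2}x$, computed in $\FF$. By \eqref{e:jj},
\begin{equation}\label{e:z}
z\equiv\sum_{j\equiv\lambda,\,2\lambda\ (\mathrm{mod}\ p)}c_j\,e_{j+(p-2)\lambda}\pmod{\m'^{\iota+1}}.
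\end{equation}

\emph{Suppose that \eqref{e:sharp} holds.} In \eqref{e:z}, a term with $j\equiv\lambda$ has $j\geq j_2$, so its valuation is at least $\iota\geq\kappa$. A term with $j\equiv2\lambda$ has valuation divisible by $p$ and at least $(p-1)\lambda-a>pa$, hence again at least $\kappa$. Thus $\ord'z\geq\kappa$.

Points of valuation greater than $\kappa$ lie in the image of $\V$ by Lemma \ref{l:inv}. If $\kappa$ is an integer, then $\V$ maps level $\kappa/p$ to level $\kappa$ by an additive polynomial of degree $p$, whose cokernel has order at most $p$. So the points $z$ span at most one dimension in $A(\K')/\V$. By Lemma \ref{l:filt}, the remaining points of $\ker\N$ add at most two. Lemma \ref{l:der} gives $\dim\cD(A/\K)\leq4$.

\emph{Suppose that \eqref{e:sharp} fails}, so that $\iota<\kappa$. By Lemma \ref{l:norm} and \eqref{e:jj}, for $c,c'\in\F$,
$$\N(ce_{j_1}+c'e_{j_2})\equiv(c'-\Phi(c))\,\pi^{j_1+n}\pmod{\m^{j_1+n+1}},$$
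where $\Phi(c)=\alpha c^p+\beta c^{p^2}$ with $\alpha\neq0$. Since $\N\FF(\m'^{j_2+1})=\FF(\m^{j_1+n+1})$, there is $x_c\in\ker\N$ congruent to $ce_{j_1}+\Phi(c)e_{j_2}$ modulo $\m'^{j_2+1}$. By \eqref{e:z}, the corresponding point satisfies
$$z_c\equiv\chi\,c\,e_{\iota-r}+\Phi(c)\,e_\iota\pmod{\m'^{\iota+1}},$$
where $\chi=1$ if $p\mid\iota-r$, and $\chi=0$ otherwise. As $p(\iota-r)>\iota$, the map $c\mapsto z_c$ is a homomorphism
$$\F\longrightarrow\FF(\m')\big/\big(\V\FF^{(p)}(\m')+\FF(\m'^{\iota+1})\big).$$

We bound its kernel. If $\chi=0$, then $p\nmid\iota$ and \eqref{e:vw} force $\Phi(c)=0$. Let $\chi=1$ and $\iota-r=pl$. If $z_c\equiv\V(w)$, then \eqref{e:vw} shows that $\ord'w\geq l$, and that we may take $w=w_0e_l$ with $w_0\in\F$. Comparing coefficients gives $c=\gamma w_0^p$ and $\Phi(c)=\Psi(w_0)$. Here $\gamma\neq0$, and $\Psi$ is a fixed polynomial of degree at most $\iota/l\leq2p-1<p^2$. So $w_0$ is a root of the non-zero polynomial $\Phi(\gamma W^p)-\Psi(W)$.

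In both cases the kernel has order at most $p^3$. Hence $\dim\cD'\geq[\F:\F_p]-3$.
\end{proof}

\section{Theorems B and C}\label{s:bc}

\subsection{Control lemmas}\label{su:cont}
In this subsection and the next, $K$ is any global field. Put $\mathsf S_n=\Sel_{p^\infty}(A/K^{(n)})$ and $\mathsf S'_n=\Sel_{p^\infty}(A/K'^{(n)})$. We use two facts from \cite[\S3.4, \S4.1]{ttt}. For fixed $i$, the kernel and cokernel of
$$\mathsf S_n[p^i]\longrightarrow\Sel_{p^\infty}(A/L)[p^i]^{\Gamma^{p^n}}$$
have length $\mathrm O(p^{n(d-1)})$. For a finitely generated $\Lambda$-module $Z$ killed by $p^i$, the $\Gamma^{p^n}$-coinvariants have length $\mu(Z)p^{nd}+\mathrm O(p^{n(d-1)})$. Applied over $K$ and $K'$, these give
\begin{equation}\label{e:cont}
\begin{aligned}
\log_p|\mathsf S_n[p^i]|&=\mu(X_L/p^i)\,p^{nd}+\mathrm o(p^{nd}),\\
\log_p|\mathsf S'_n[p^i]|&=\mu(X_{L'}/p^i)\,p^{nd}+\mathrm o(p^{nd}),\\
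\log_p|\mathsf S'_n[p^i]^G|&=\mu(X_{L'}/(p^i,\sigma-1))\,p^{nd}+\mathrm o(p^{nd}).
\end{aligned}
\end{equation}

Call a sequence $Z_n$ of cofinitely generated $\Z_p$-modules \emph{negligible} if $\dim Z_n[p]=\mathrm o(p^{nd})$. This property passes to subquotients and extensions. We have $(p^i\mathsf S_n)[p]\simeq\mathsf S_n[p^{i+1}]/\mathsf S_n[p^i]$. So if $\mu_{L/K}<\infty$, then $p^i\mathsf S_n$ is negligible for large $i$. In particular the corank of $\mathsf S_n$ is then $\mathrm o(p^{nd})$.

\subsection{The proof of Theorem B}\label{su:pfb}
The first step follows \cite[\S4.3]{ttt}. Let $\mathsf T_n\subset\coh^1(K^{(n)},A_{p^\infty})$ be the inverse image of $\mathsf S'_n$. By the Hochschild--Serre sequence, the map $\mathsf T_n\to(\mathsf S'_n)^G$ has kernel and cokernel of bounded order. Localization embeds $\mathsf T_n/\mathsf S_n$ in $\mathfrak H_n$. By the Cassels--Tate exact sequence \cite{gat}, the cokernel of
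$$\coh^1(K^{(n)},A)[p^\infty]\longrightarrow\bigoplus_w\coh^1(K^{(n)}_w,A)[p^\infty]$$
embeds in the dual of the Tate module of $\Sel_{p^\infty}(A^t/K^{(n)})$. That Selmer group has the same corank as $\mathsf S_n$. So the cokernel of $\mathsf T_n/\mathsf S_n\to\mathfrak H_n$ is negligible.

The map $\mathsf T_n[p^i]\to\mathsf T_n/\mathsf S_n$ has kernel $\mathsf S_n[p^i]$. Its cokernel is a quotient of $\mathsf T_n/\mathsf T_n[p^i]\simeq p^i\mathsf T_n\subset p^{i-1}\mathsf S_n$, and so is negligible for large $i$. By \eqref{e:delta} and \eqref{e:cont},
$$\mu(X_{L'}/(p^i,\sigma-1))=\mu_{L/K}+\delta\quad\text{for all large }i .$$
Hence $\mu(X_{L'}/(\sigma-1))=\mu_{L/K}+\delta$, which is Theorem B. \qed

\begin{lemma}\label{l:crit}
Let $\mu_{L/K}<\infty$. Then $\mu((\sigma-1)X_{L'})=0$ if and only if $\Sel^\phi(A/K^{(n)})$ is negligible. In that case $\Sel^\phi(A^t/K^{(n)})$ is negligible too.
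\end{lemma}
\begin{proof}
Put $\mathsf B_n=\Sel_{p^\infty}(B/K^{(n)})$. The group $\Sel^\phi(A/K^{(n)})$ maps onto $\mathsf B_n[\phi]$ with bounded kernel, so it is negligible exactly when $\mathsf B_n$ is. The Cassels--Tate pairing is a functorial perfect duality between the Selmer groups of dual abelian varieties, taken modulo their divisible parts \cite[I.6, III.9]{mil}. The coranks agree as well, so the condition is symmetric in $A$ and $A^t$.

Since $\mathsf S'_n$ is the Selmer group of $R$, the map $\sigma-1$ factors as
$$\mathsf S'_n\xrightarrow{\ \alpha\ }\mathsf B_n\xrightarrow{\ \beta\ }\mathsf S'_n .$$
The kernel of $\beta$ is a subquotient of $A_{p^\infty}(K^{(n)})$, so it is negligible.

If $\mathsf B_n$ is negligible, so is $(\sigma-1)\mathsf S'_n$. The last two lines of \eqref{e:cont} then have the same main term for every $i$. Hence $\sigma=1$ on $(X_{L'})_{(p)}$.

Conversely, suppose that $\sigma=1$ on $(X_{L'})_{(p)}$. Then $\mu_{L'/K'}<\infty$ by Theorem B. For large $i$, both $\mathsf S'_n/\mathsf S'_n[p^i]$ and $(\sigma-1)(\mathsf S'_n[p^i])$ are negligible. So the image of $\alpha$ is negligible. The divisible parts of the Selmer groups of $R,B,R^t,B^t$ are negligible too. Modulo these, $\alpha$ is dual to the map $\beta$ for $A^t$, whose kernel is negligible. So the cokernel of $\alpha$ is negligible, and therefore $\mathsf B_n$ is.
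\end{proof}

\subsection{The proof of Theorem C}\label{su:pfc}
If $L\supset K_\infty$, then $X_L$ is torsion (\cite{ot}, \cite[Theorem 2]{tan14}) and no place splits completely. So we work under the assumptions of (ii).

Let $\mathcal X$ be the curve of $K$. Choose a non-empty finite set $S$ of places, none splitting completely in $L$, outside which $A$ is good ordinary and $L'/K$ is unramified. Put $U=\mathcal X\setminus S$, and let $U_n$ be its inverse image in the curve of $K^{(n)}$. There are $\mathrm o(p^{nd})$ places $w$ of $K^{(n)}$ above $S$.

The groups $\cD(A/K^{(n)}_w)$ and $\cD(A^t/K^{(n)}_w)$ have bounded order, by Propositions \ref{p:av} and \ref{p:ell}. Indeed, the hypotheses of these propositions are stable under unramified extensions, and $h=0$ at the places ramified in $L$.

\subsubsection{The value of $\delta$}
For $v\in S$ unramified in $L$, Lemma \ref{l:comp} gives $\delta_v=n_v[\F_v:\F_p]$. For $v$ ramified in $L$ both sides vanish, since $\dim A(K^{(n)}_w)/\V\leq g$ as in the proof of Proposition \ref{p:av}. Both sides also vanish for $v\notin S$. The map $\V^*:\omega_A\to\omega_{A^{(p)}}$ has divisor $\sum n_v\cdot v$, and the second equality in \eqref{e:main} follows. For semi-stable $A$ we have $\omega_{A^{(p)}}=\omega_A^{\otimes p}$.

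\subsubsection{The Selmer group of $\phi$}
Put $c_n=\dim\coh^1_c(U_n,\cE)$ and $c_n^t=\dim\coh^1_c(U_n,\cE^t)$. Up to $\mathrm o(p^{nd})$, their sum is the dimension of the space of unramified classes in (ii).

Over the algebraic closure of the constant field, the compactly supported cohomology of $\cE^t$ is finite and concentrated in degree $1$. This is because $S\neq\emptyset$ and a proper curve in characteristic $p$ has $p$-cohomological dimension at most $1$. So $\coh^1_c(U_n,\cE^t)$ and $\coh^2_c(U_n,\cE^t)$ are the Frobenius invariants and coinvariants of one finite group, and they have the same order. The Cartier dual of $\cC$ is $\cE^t$. Flat duality (\cite[III.8.2]{mil}, \cite{dh}) between $\coh^1(U_n,\cC)$ and $\coh^2_c(U_n,\cE^t)$ therefore gives
$$\dim\coh^1(U_n,\cC)=c_n^t .$$

As $B$ has good reduction on $U$, the group $\Sel^\phi(A/K^{(n)})$ consists of the classes in $\coh^1(U_n,A_p)$ that lie in $\cL$ at each place above $S$ \cite{ces}. We apply \eqref{e:ce} over $U_n$. The image of the Selmer group in $\coh^1(U_n,\cE)$ has its components above $S$ in the bounded groups $\cD$. Classes that are locally trivial above $S$ come from $\coh^1_c(U_n,\cE)$. So this image has dimension at most $c_n+\mathrm o(p^{nd})$, and the kernel has dimension at most $c^t_n$.

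On the other hand, $\coh^1(U_n,\cC)\to\coh^1(U_n,A_p)$ has bounded kernel. By Lemma \ref{l:comp}(a), a subspace of codimension $\mathrm o(p^{nd})$ maps into the Selmer group. Thus
$$c_n^t-\mathrm o(p^{nd})\leq\dim\Sel^\phi(A/K^{(n)})\leq c_n+c_n^t+\mathrm o(p^{nd}),$$
and the same holds with $A$ and $A^t$ exchanged. By Lemma \ref{l:crit} and Theorem B, the first equality in \eqref{e:main} holds if and only if $c_n+c_n^t=\mathrm o(p^{nd})$.

If $L\supset K_\infty$, then $U_n$ is an \'etale Galois cover of $U\otimes\F_{q^{p^n}}$ of degree $p^{n(d-1)}$. The direct image of $\cE$ under this cover is a successive extension of $p^{n(d-1)}$ copies of $\cE$. Hence
$$c_n\leq p^{n(d-1)}\dim\coh^1_c(U\otimes\bar\F_q,\cE),$$
and likewise for $c_n^t$. This proves \eqref{e:main} in case (i).

\subsubsection{The module structure}
When \eqref{e:main} holds, $G$ acts trivially on $Z=(X_{L'})_{(p)}$. So $m_{L'}=\dag$, and $\dag\leq\delta$ by \eqref{e:ttt}. On $Z$ we have $p=\N$, which factors through $(X_L)_{(p)}$. So $pZ$ is a subquotient of $(X_L)_{(p)}$. Its length is $\mu_{L/K}+\delta-m_{L'}\geq\mu_{L/K}$. Hence $m_{L'}=\delta$ and $pZ\simeq(X_L)_{(p)}$. This completes the proof of Theorem C. \qed

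\subsection{The proof of Corollary C}
Break the extension into cyclic layers of degree $p$. The constant field does not change. At each layer $\deg\omega_A$ is multiplied by $p$, and $h_v$ by the ramification index. In (i) every layer has break at least the smallest break of $M/K$, so the first hypothesis gives \eqref{e:star} for every layer.

In a totally ramified cyclic extension of degree $p^2$ in characteristic $p$, the upper breaks satisfy $u_2\geq pu_1$. The upper layer then has break $u_1+p(u_2-u_1)\geq(p^2-p+1)u_1$. So in a cyclic tower, once $v$ is ramified, each layer multiplies the ratio $\lambda/h$ by at least $(p^2-p+1)/p>1$. Thus \eqref{e:star} persists in the cyclic case of (i), and holds from some layer on in (ii). Adding up \eqref{e:main} over the layers gives both assertions. \qed

\section{Theorem D}\label{s:d}
Theorem C shows that (a) implies (b). For the converse, we construct a one-parameter family of Selmer classes over a suitable $K_1$.

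\subsection{Exact differentials}\label{su:exact}
We use a form of the explicit $p$-descent of Voloch \cite{vol} and Ulmer \cite{ulm}. The field $k=K(\cE)$ is cyclic over $K$ of degree dividing $p-1$. Over $k$, the sequence \eqref{e:ce} is an extension of $\Z/p\Z$ by $\boldsymbol\mu_p$, with class $\mathsf q\in k^*/k^{*p}$. If it split, $A$ would be a Frobenius twist over $k$, contrary to $j(A)\notin K^p$. So $\eta:=d\mathsf q/\mathsf q\neq0$.

Let $F$ be a finite separable extension of $K$, or a completion of one. Let $F^s$ be its separable closure and $\mathrm C$ the Cartier operator. Then $A_p(F^s)=0$, and $d\log$ identifies $\coh^1(F^s,A_p)$ with
$$\{\Xi\in\Omega_{F^s}\mid\mathrm C\Xi=\Xi\}/\F_p\eta .$$
Every differential is uniquely of the form $\Xi=\xi+\zeta^p\eta$ with $\xi$ exact, and $\mathrm C\Xi=\Xi$ means that
\begin{equation}\label{e:as}
\zeta-\zeta^p=\xi/\eta .
\end{equation}
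Thus the projection $\pr:\Xi\mapsto\xi$ identifies $\coh^1(F^s,A_p)$ with the space $dF^s$ of exact differentials. The Galois action is the natural one, twisted by an $\F_p^*$-valued character. By the Hochschild--Serre sequence and Galois descent, $Y(F):=\coh^1(F,A_p)$ is an $F^p$-subspace of $dF^s$ of dimension $p-1$, and
$$Y(F)=Y(K)\otimes_{K^p}F^p .$$

Over an extension of $kF$, a class $\xi$ comes from $\boldsymbol\mu_p$ exactly when \eqref{e:as} has a root there. It then comes from an element with logarithmic derivative $\xi+\zeta^p\eta$. In particular, the image of $\xi$ in $\coh^1(kF,\cE)$, which we call its \emph{\'etale part}, cuts out the extension \eqref{e:as}.

To $\xi_1,\dots,\xi_r\in Y(F)$ we attach
\begin{equation}\label{e:fam}
\xi(u)=\sum_{i=1}^ru^{p^i}\xi_i,\qquad f=\sum_{i=1}^r(\xi_i/\eta)^{p^{r-i}}.
\end{equation}
The \'etale part of $\xi(u)$ cuts out the Artin--Schreier extension defined by $fu^{p^r}$. All the $\xi_i/\eta$ lie in one eigenspace of $kF$, for an $\F_p^*$-valued character, so $f^{p-1}\in F$.

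\subsection{Local families}\label{su:fam}
Let $v$ be a supersingular place. Let $Y^{\rm ur}$ and $\cL^{\rm ur}$ be the unions of the groups $Y(\K)$ and $\cL$ over the finite unramified extensions $\K/K_v$. For $c\in\Z$, put
$$T_c=\{\xi\in Y^{\rm ur}\mid\ord_v(\xi/\eta)\geq c\}.$$

\begin{lemma}\label{l:fam}
\emph{(a)} We have $T_c\subset\cL^{\rm ur}\subset T_{-c}$ for large $c$.

\emph{(b)} If \eqref{e:sharp} fails at $v$, there are $\xi_1,\dots,\xi_r\in Y^{\rm ur}$ such that $\xi(u)\in\cL^{\rm ur}$ for all $u\in\bar\F_q$, and $\ord_vf<0$.
\end{lemma}
\begin{proof}
We first show that the Kummer map is algebraic. Let $\M=kK'K_v$, with prime element $\varpi$. The substitution $Z=\V(W)$ makes $\mathcal R'=\O_\M[[W]][1/\varpi]$ a finite \'etale algebra over $\mathcal R=\O_\M[[Z]][1/\varpi]$. Choose $\varrho\in\mathcal R'$ of trace $1$.

As $\mathcal R'$ is a principal ideal domain, the Frobenius torsor above the point $W$ of $A^{(p)}$ is given by the $p$-th root of a unit $\gamma\in\mathcal R'$. For a formal point $z$ we have $\Kum(z)=\pr(d\log\gamma(w))$ whenever $\V(w)=z$. Multiply by $\varrho(w)^p$ and sum over the $p$ values of $w$. Since $\pr$ is linear over $p$-th powers, we obtain
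\begin{equation}\label{e:kum}
\Kum(z)=\pr\big(\alpha(z)\,dz+\beta(z)\,d\varpi\big),
\end{equation}
where $\alpha,\beta\in\mathcal R$ and $\alpha\,dZ+\beta\,d\varpi$ is the trace of $\varrho^p\,d\log\gamma$. Hence, uniformly over the unramified extensions of $\M$, the class $\Kum(z)$ has a pole of bounded order and tends to $0$ with $z$. Moreover its Laurent coefficients are polynomials in those of $z$.

If $v$ ramifies in $K'$, Lemma \ref{l:der} shows that $\cL^{\rm ur}$ consists of the classes $\Kum(Dx)$, where $x$ runs over the formal points with $\N(x)=0$. If $v$ is unramified, then $\cL=\coh^1(\O,A_p)=\Kum(\FF(\m))$. In both cases $\cL^{\rm ur}\subset T_{-c}$ for some $c$. So the \'etale parts of its elements have bounded conductor.

Now let $\xi\in T_c\cap Y(\K)$ with $c$ large. Then \eqref{e:as} has a small root in $k\K$. So over $k\K$ the class $\xi$ comes from a unit close to $1$. By local class field theory it annihilates the restriction of $\cL$. The group $\cL$ is its own annihilator and $[k:K]$ is prime to $p$, so $\xi\in\cL$. This proves (a).

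For (b), fix $c>0$ as in (a) and take $j$ large. In the ramified case, the kernel of
$$\N:\FF(\m')/\FF(\m'^j)\longrightarrow\FF(\m)/\FF(\m^{\tau(j)})$$
is an algebraic group over the residue field. Its points lift to $\ker\N$ by Lemma \ref{l:filt}. By \eqref{e:kum}, $\cL^{\rm ur}/T_c$ is the image of this group under an algebraic homomorphism. In the unramified case use $\FF(\m)/\FF(\m^j)$ instead. Thus $\cL^{\rm ur}/T_c$ is a closed subgroup of the finite-dimensional $\bar\F_q$-vector space $T_{-c}/T_c$.

Its identity component is smooth, unipotent, commutative and killed by $p$, so it is a product of copies of $\mathbb G_a$. Therefore $T_c$ and finitely many families $\{\xi(u)\mid u\in\bar\F_q\}$ generate a subgroup of finite index in $\cL^{\rm ur}$. If all these families had $\ord_vf\geq0$, that subgroup would have unramified \'etale parts. The groups $\cD(A/\K)$ would then be bounded, contrary to Proposition \ref{p:ell}.
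\end{proof}

\subsection{The proof}\label{su:pfd}
Let $\Sigma$ be the set of supersingular places, and suppose that the subset $\Sigma_1$ where \eqref{e:sharp} fails is not empty. After a constant field extension, all places of $\Sigma$ have degree $1$, and Lemma \ref{l:fam} provides elements $\xi_{v,i}\in Y(K_v)$ for each $v\in\Sigma_1$. Write $f_v$ for the associated element in \eqref{e:fam}, and fix $c$ such that Lemma \ref{l:fam}(a) holds at each $v\in\Sigma_1$.

\subsubsection{A global family}
Appending a zero to a sequence $(\xi_{v,i})_i$ replaces $f_v$ by $f_v^p$. So we may give all the sequences one large length $r$. For $v\in\Sigma\setminus\Sigma_1$, put $\xi_{v,i}=0$ for $i<r$. Let $\xi_{v,r}$ be a non-zero element, independent of $r$, with $f_v=\xi_{v,r}/\eta$ integral. For large $r$ we then have $\sum_{v\in\Sigma}\ord_vf_v<0$.

By weak approximation, choose $\xi_i\in Y(K)$ so close to the $\xi_{v,i}$ that $\xi_i-\xi_{v,i}\in T_c$ for $v\in\Sigma_1$, and $\ord_vf=\ord_vf_v$ for $v\in\Sigma$. Choose $s$ such that $\pi_v^{p^s}\xi_i\in T_c$ for all $i$ and all $v\in\Sigma_1$. Put
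$$x(u)=\xi(u^{p^s}),\qquad Q=p^{r+s}.$$
Let $v\in\Sigma_1$, and let $u$ be integral in an unramified extension of $K_v$. Writing $u$ as a constant plus a multiple of $\pi_v$ shows that $x(u)\in\cL^{\rm ur}$. The \'etale part of $x(u)$ is defined by $fu^Q$.

\subsubsection{The field $K_1$}
By the product formula, the $\Q$-divisor
$$E=\frac1Q\sum_{w\notin\Sigma}\ord_w(f)\cdot w$$
has positive degree. By weak approximation, choose a separable extension $K_0/K$ of degree $(p-1)Q$ with the following local behaviour. It splits completely over $\Sigma$. It is totally ramified over the support of $E$, and over one further place that is unramified in $K'$. Then $E$ pulls back to an integral divisor $E_0$, and $K'\not\subset K_0\bar\F_q$.

For a large integer $l$ prime to $p$, the Riemann--Roch theorem gives $z\in K_0$ with $\mathrm{div}(z)\geq-lE_0$ and with value $1$ at every place above $\Sigma$. Let $y^l=z$ and $K_1=K_0(y)$. Then $K_1/K$ is separable and unramified over $\Sigma$, and $K'\not\subset K_1\bar\F_q$. The element $y$ is a unit above $\Sigma$, and $fy^Q$ is integral at every place not above $\Sigma_1$.

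\subsubsection{The Selmer classes}
Let $K_1^{(n)}$ be the $n$-th layer of $L_1/K_1$, and let $u$ run over its constant field. The map $u\mapsto x(yu)$ is a non-zero additive polynomial. So its values form a subspace of $\coh^1(K_1^{(n)},A_p)$ of dimension at least $p^n-\mathrm O(1)$. We bound the image of this subspace in $\coh^1(K^{(n)}_{1,w},B)$ at each place $w$.

If $w$ lies above $\Sigma_1$, the classes lie in $\cL^{\rm ur}$. Their images are therefore unramified, and are bounded by the component group of $B$ \cite[I.3.8]{mil}.

At any other $w$ the \'etale parts are unramified, so a subspace of codimension at most $1$ lies in $\cG$. The index $[\cG:\cL\cap\cG]$ is bounded, by Lemma \ref{l:comp}(a) and Propositions \ref{p:av} and \ref{p:ell}. So the image is bounded here as well.

Outside a fixed finite set of places of $K_1$, the curve $A$ is good ordinary, $K'$ is unramified, $\eta$ has no zero or pole, and $y$ and the $\xi_i$ are regular. At such a place \eqref{e:as} has an integral root over an unramified extension. There $x(yu)$ comes from a regular logarithmic differential, hence from a unit, and so lies in $\coh^1(\O,A_p)=\cL$. Since $B$ has good reduction, its unramified cohomology vanishes, and the image is zero.

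The number of places of $K_1^{(n)}$ above the exceptional set is bounded. Hence
$$\dim\Sel^\phi(A/K_1^{(n)})\geq p^n-\mathrm O(1).$$
By Lemma \ref{l:crit} and Theorem B, we have $\mu_{L_1K'/K_1K'}>\mu_{L_1/K_1}+\delta(K_1K'/K_1)$. So (b) fails, and Theorem D is proved. \qed

\section{Examples}\label{s:ex}
Let $K=\F_2(t)$ and $L=K_\infty$, and let $A$ be the curve $Y^2+tXY+Y=X^3$ of \cite[\S5.1]{ttt}. It is semi-stable, with $\deg\omega_A=1$ and $\mu_{L/K}=0$. Its only supersingular place is $t=0$, where $n_v=1$. Let $K'/K$ be given by $T^2-T=t^{-\lambda}$ with $\lambda$ odd. Theorem A gives $\delta=1$ for all $\lambda\geq3$, while \eqref{e:sharp} says that $\lambda\geq5$.

\subsection{The case $\lambda=3$}
The computation in \cite{ttt} gives $\mu_{L'/K'}=2$. So the equality fails just below the threshold, already with $K_1=K$. That paper shows that $m_{L'}=\delta$ here, and leaves two possibilities for the elementary $\mu$-invariants. Since $\delta=1$, there is a single one, equal to $4$.

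\subsection{The case $\lambda\geq5$}
Theorem C gives $\mu_{L'/K'}=1$ for every such $\lambda$. For $\lambda=5$ this can be checked against the $L$-function. The sums of the twisted Frobenius traces over $\mathbb P^1(\F_{2^i})$, for $i=1,2,3,4$, are $2,0,-16,-8$. So the $L$-function of $A/K'$, as a polynomial in $U=2^{-s}$, is
$$P(U)=1+2U+2U^2-4U^3-12U^4+\cdots .$$
The field $K'$ has genus $2$. By \cite[Theorem 5.1.1]{lst} we have $\mu_{L'/K'}=3-\vartheta$, where $2^\vartheta P(U/2)$ is primitive. The coefficient of $U^4$ shows that $\vartheta\geq2$. Together with \eqref{e:ttt}, this confirms that $\mu_{L'/K'}=1$.

\end{document}
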